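\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\LL}{\widehat{L}}
\newcommand{\Hr}{H_{\mathrm{rel}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rf}{\mathrm{ref}}
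\newcommand{\df}{\mathrm{diff}}

\title{Reaction--diffusion systems with active interfaces:\\ Renormalised solutions, weak--strong uniqueness,\\ and the critical coupling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study entropy-dissipating reaction--diffusion systems in which some species diffuse and react on an interface, or on the boundary, and exchange mass with the bulk. We prove global existence of renormalised solutions and a weak--strong stability estimate in every dimension $d\ge2$. For mass-conserving systems, the only growth condition is that the production of surface species be subquadratic in the bulk densities. Even this is needed only up to entropy dissipation and conservation laws, so that large classes of mass-action networks of arbitrary order are covered. The exponent two is critical: for every larger exponent existence and stability both fail, and a classical solution with constant data may blow up and have no renormalised continuation. The key idea is to renormalise with respect to the mass carried by the fibres normal to the interface.
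\end{abstract}

\noindent{\small\textit{Keywords and phrases:} bulk--surface reaction--diffusion systems, active interfaces, renormalised solutions, relative entropy method, critical exponent.}

{\small\tableofcontents}

\section{Introduction}

This article gives a large-data solution theory for reaction--diffusion systems in which the interface carries species of its own. Let two compartments $\Om_\pm\subset\R^d$, $d\ge2$, meet along a hypersurface $\Gamma$. The bulk densities $u^\pm=(u_1^\pm,\dots,u_n^\pm)$ and the surface densities $v=(v_1,\dots,v_m)$ obey
\begin{subequations}\label{eq:sys}
\begin{alignat}{2}
\pa_tu_i^\pm-\divv(A_i^\pm\nabla u_i^\pm)&=f_i^\pm(u^\pm)&\qquad&\text{in }(0,\infty)\times\Om_\pm,\label{eq:sys.a}\\
-A_i^\pm\nabla u_i^\pm\cdot\nu^\pm&=r_i^\pm(\bu,v)&&\text{on }(0,\infty)\times\Gamma,\label{eq:sys.b}\\
\pa_tv_j-\divv_\Gamma(B_j\nabla v_j)&=g_j(\bu,v)&&\text{on }(0,\infty)\times\Gamma,\label{eq:sys.c}
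\end{alignat}
\end{subequations}
with no-flux conditions on $\pa\Om_\pm\setminus\Gamma$ and on $\pa\Gamma$. Here $\bu=(u^+,u^-)$, and $\nu^\pm$ is the outer normal of $\Om_\pm$. One compartment may be absent, in which case \eqref{eq:sys} is a bulk--surface system. Such \emph{active interfaces} occur in heterogeneous catalysis and in models of cell membranes. Their thermodynamic structure was described by Glitzky and Mielke \cite{GM13,Mie13}.

In its simplest form, our result is as follows. Suppose that the rates dissipate the Boltzmann entropy and conserve mass, and that
\begin{equation}\label{eq:simple}
g(\bu,v)=o(|\bu|^2)\quad\text{as }|\bu|\to\infty,\text{ locally uniformly in }v.
\end{equation}
Then \eqref{eq:sys} has a global renormalised solution for all data of finite entropy, and weak--strong uniqueness holds. The growth of $f^\pm$ and $r^\pm$, and that of $g$ in $v$, is arbitrary. The diffusion matrices need only be bounded, measurable and uniformly elliptic. If $g$ is allowed to grow like $|\bu|^q$ for some $q>2$, the result is false.

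\paragraph{Renormalised solutions}
The entropy estimate gives no $L^1$ bound on reaction rates of high order. For a single compartment, Fischer \cite{Fis15,Fis17} overcame this by imposing the evolution equation only on bounded functions $\xi(u)$ of the whole density vector. Hopf and Tang \cite{HT26} extended his theory to \emph{passive} interfaces, that is, to $m=0$. They reflect the densities across $\Gamma$ and truncate in $u^+$ and $u^-$ simultaneously. They present their work as a first step towards systems that interact with lower-dimensional structures.

Surface species cause a difficulty of a different kind. The equation for $\xi(v)$ contains the term $D\xi(v)g(\bu|_\Gamma,v)$. To truncate it in $\bu|_\Gamma$ one would need an evolution equation for the trace, and there is none. Without truncation, the entropy estimate and the trace inequality bound $\bu|_\Gamma$ only in $L^{1+1/d}$. Theorem~\ref{thm:sharp} shows that the obstacle is real: the theorems of \cite{Fis15,HT26} have no analogue for active interfaces that is free of growth conditions.

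\paragraph{Objectives and strategy}
We replace the trace by a quantity that controls it and does satisfy an equation on $\Gamma$. Use coordinates $(y,z)$ near the interface, with $y\in\Gamma$ and $z\ge0$ a normal variable. For a cut-off function $\chi$, consider the \emph{fibre masses}
\[
\bar\bu(t,y)=\int\chi(z)\,\bu(t,y,z)\dd z .
\]
The one-dimensional Agmon inequality for $\sqrt{\bu}$ gives, pointwise in $(t,y)$,
\begin{equation}\label{eq:idea}
|\bu(t,y,0)|^2\le C\,|\bar\bu(t,y)|\int\big(|\pa_z\sqrt{\bu}|^2+|\bu|\big)\dd z .
\end{equation}
The last factor is integrable over $(0,T)\times\Gamma$ by the entropy estimate. Hence the trace is square integrable on the set where the fibre mass is bounded, whatever the dimension.

Now add the surface mass at $y$ to the mass of the fibre over $y$. The sum $e(t,y)$ satisfies a balance law on $\Gamma$ in which the reactions cancel. This law is not a closed equation for $e$. However, its flux and $\nabla e$ are both bounded by $\sqrt e$ times an $L^2$ function, and this is all that renormalisation requires. We can therefore treat $e$ as one more species. We truncate in $(e,v)$ on the interface and in $(\bu,e,v)$ in its neighbourhood.

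The resulting identities contain no defect measures. To construct solutions we use Fischer's scheme of truncation followed by a weak chain rule \cite{Fis15}. For stability we use the logarithmically truncated relative entropy of \cite{Fis17,Hop22}, now in the non-local variables above. The simultaneous treatment of the two sides of $\Gamma$ through a measure-preserving map is taken from \cite{HT26}.

\paragraph{State of the art}
Global results for nonlinear bulk--surface systems have so far relied on comparison principles, triangular structure or growth bounds. Fellner, Latos and Tang \cite{FLT18} treat one reversible reaction between one bulk and one surface species, and Disser \cite{Dis19} allows nonlinear diffusion in this setting. Catalysis models with sorption are analysed in \cite{BKMS17,AB24}. The global result of Augner and Bothe \cite{AB24} requires a triangular structure and polynomial bounds. Morgan and Tang \cite{MT23} obtain classical solutions under mass control and intermediate sum conditions, of order below $1+2/d$ in the bulk and below $1+1/d$ for the boundary fluxes. Yang and Tang \cite{YT24} allow subquadratic intermediate sums on the surface. These works yield bounded solutions, which we do not claim. It is pointed out in \cite{MT23} that Fischer's theory does not readily extend to bulk--surface systems. We know of no earlier theory of renormalised solutions for \eqref{eq:sys} with $m\ge1$.

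\paragraph{Outline of the paper}
Section~\ref{ssec:networks} describes the mass-action networks to which the theory applies. Section~\ref{sec:main} contains the hypotheses, the solution concept and the main theorems. Stability is proved in Section~\ref{sec:ws}, existence in Section~\ref{sec:ex}, and sharpness in Section~\ref{sec:sharp}.

\subsection{Mass-action networks with an active interface}\label{ssec:networks}

Write $p=(\bu,v)$ and fix a reference state $p^\rf\in(0,\infty)^{2n+m}$. A complex is a vector $\alpha=(\alpha^u,\alpha^v)\in\mathbb N_0^{2n}\times\mathbb N_0^m$. It contains $|\alpha^u|_1$ bulk molecules. Consider three finite reaction networks: one on $\Gamma$, and one in each $\Om_\sm$ involving only the species $u^\sm$. They define $(-r,g)$ and $f^\sm$, respectively, through
\begin{equation}\label{eq:ma}
\sum_{\alpha\to\alpha'}\kappa_{\alpha\alpha'}\,x_\alpha\,(\alpha'-\alpha),\qquad x_\alpha=\prod_i(p_i/p_i^\rf)^{\alpha_i},\quad\kappa_{\alpha\alpha'}>0 .
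\end{equation}
Assume that each network is complex balanced at $p^\rf$, meaning that $\sum_{\alpha'}\kappa_{\alpha\alpha'}=\sum_{\alpha'}\kappa_{\alpha'\alpha}$ for all $\alpha$. This includes detailed balance. A linkage class is a connected component of one of the three reaction graphs. Call it \emph{heavy} if each of its complexes contains at least two bulk molecules. Let $\mathcal S\subset\R^{2n}\times\R^m$ be the span of the reaction vectors $\alpha'-\alpha$ of the heavy classes.

\begin{proposition}\label{prop:networks}
Suppose that $\mathcal S$ is orthogonal to a vector with positive entries and that $\mathcal S\cap(\{0\}\times\R^m)=\{0\}$. Then the rates satisfy hypotheses \ref{C2}--\ref{C5} of Theorems~\ref{thm:ex} and~\ref{thm:ws}.
\end{proposition}

The proof is in Appendix~\ref{app}. The first condition says that the heavy reactions conserve mass. The second says that no combination of them changes the surface composition while leaving the bulk composition unchanged. Among complex balanced networks, the following are therefore covered.
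\begin{enumerate}
\item All bimolecular networks. Their heavy complexes consist of exactly two bulk molecules.
\item All mass-conserving networks, of any order, in which every linkage class on $\Gamma$ contains a complex with at most one bulk molecule. This includes Langmuir--Hinshelwood and Eley--Rideal mechanisms, and every mechanism that passes through a surface-bound intermediate. The bulk chemistry is otherwise arbitrary.
\item A single mass-conserving interface reaction $\alpha\rightleftharpoons\beta$ of any order with $\alpha^u\ne\beta^u$.
\end{enumerate}
The second condition cannot be dropped. For $3\mathsf U+\mathsf V_1\rightleftharpoons3\mathsf U+\mathsf V_2$, both existence and stability fail by Theorem~\ref{thm:sharp}.

\section{Main results}\label{sec:main}

\subsection{Hypotheses}

\paragraph{Assumptions on the geometry}
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\Om_\pm$ are disjoint bounded Lipschitz domains, and $\Gamma\subseteq\pa\Om_+\cap\pa\Om_-$ is a compact $C^3$ hypersurface, with or without boundary. Its surface measure is denoted by $\mathrm dy$.
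\item\label{G2} For some $\ell>0$ and each $\sm\in\{\pm\}$, there is a bi-Lipschitz map $\Psi_\sm$ from $\Gamma\times[0,\ell)$ onto a relatively open subset of $\overline\Om_\sm$. It satisfies $\Psi_\sm(y,0)=y$ and carries $\mathrm dy\dd z$ to Lebesgue measure.
\end{enumerate}
If there is only one compartment, all objects with the index $-$ are omitted. Hypothesis \ref{G2} is automatic when $\pa\Gamma=\emptyset$. Indeed, the normal coordinates $(y,s)\mapsto y-s\nu^\sm(y)$ have a positive $C^1$ Jacobian $\mathcal J(y,s)$ for small $s$, and it suffices to replace $s$ by $z=\int_0^s\mathcal J(y,s')\dd s'$. It also holds for a cross-section, and for the lateral wall, of a smooth right cylinder.

We write $\Om=\Om_+\dot\cup\,\Om_-$ and drop the index $\sm$ when it is determined by $x\in\Om$. Sobolev and Lipschitz regularity on $\Om$ refer to each compartment separately.

\paragraph{Assumptions on the coefficients and the entropic structure}
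Put $p=(\bu,v)$, $r=(r^+,r^-)$ and $F=(-r,g)$. Fix a positive constant reference state $p^\rf=(\bu^\rf,v^\rf)$. Roots, quotients and logarithms of vectors are taken componentwise. We set
\[
\mu(p)=\log(p/p^\rf),\qquad h(p|P)=\sum_i\big(p_i\log(p_i/P_i)-p_i+P_i\big),
\]
and use the same notation for the subvectors $u^\sm$, $\bu$ and $v$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} {\sf Diffusion.} The matrices $A_i(x)$ and the endomorphisms $B_j(y)$ of $T_y\Gamma$ are symmetric, bounded, measurable and uniformly positive definite.
\item\label{C2} {\sf Rates.} The maps $f^\sm$ and $F$ are locally Lipschitz on the closed positive orthants. Moreover, $f_i^\sm(u)\ge0$ if $u_i=0$, and $F_i(p)\ge0$ if $p_i=0$.
\item\label{C3} {\sf Entropy.} For positive arguments,
\[
\DD_\sm(u):=-f^\sm(u)\cdot\mu(u)\ge0,\qquad \DD_\Gamma(p):=-F(p)\cdot\mu(p)\ge0 .
\]
\end{enumerate}
We extend $\DD_\sm$ and $\DD_\Gamma$ to the closed orthants by their lower semicontinuous envelopes, with values in $[0,\infty]$. A continuous function $s(u)$ of the densities in $\Om_\sm$, or $s(p)$ of the densities on $\Gamma$, is called \emph{subcritical} if for all $\delta,M>0$ it satisfies, respectively,
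\begin{align}
|s(u)|&\le\delta\,\DD_\sm(u)+C_\delta(1+|u|),\label{eq:sub.bulk}\\
|s(p)|&\le\delta\big(\DD_\Gamma(p)+|\bu|^2\big)+C_{\delta,M}\qquad\text{whenever }|v|\le M.\label{eq:sub.int}
\end{align}
It suffices to check these bounds for positive arguments.
\begin{enumerate}[label=(C\arabic*),start=4]
\item\label{C4} {\sf Mass balance.} There are $a=(a^+,a^-)\in(0,\infty)^{2n}$ and $b\in(0,\infty)^m$ such that $a^\sm\cdot f^\sm$ and $b\cdot g-a\cdot r$ are subcritical.
\item\label{C5} {\sf Coupling.} There is a matrix $L=(L^+,L^-)\in\R^{m\times2n}$ such that $L^\sm f^\sm$ and $g-Lr$ are subcritical.
\end{enumerate}
If mass is conserved, the functions in \ref{C4} vanish. If \eqref{eq:simple} holds, then \ref{C5} holds with $L=0$. From now on $a$, $b$ and $L$ are fixed, and we abbreviate
\[
K=\begin{pmatrix}b^T\\ I_m\end{pmatrix},\qquad
\LL=(\LL^+,\LL^-)=\begin{pmatrix}a^T\\ L\end{pmatrix},\qquad
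s_\sm=\LL^\sm f^\sm,\qquad s_\Gamma=Kg-\LL r .
\]
Together, \ref{C4} and \ref{C5} say that $s_\pm$ and $s_\Gamma$ are subcritical.

The entropy is $H(u,v)=\int_\Om h(u|u^\rf)+\int_\Gamma h(v|v^\rf)$. A non-negative pair $(u,v)$ belongs to the \emph{entropy class} on $(0,T^*)$ if, for all $T<T^*$,
\[
H(u,v)\in L^\infty(0,T),\qquad\sqrt u\in L^2(0,T;H^1(\Om)),\qquad\sqrt v\in L^2(0,T;H^1(\Gamma)).
\]
Integrability in space and time is always meant on such bounded intervals $(0,T)$.

\subsection{Geometric preliminaries}\label{ssec:geo}

\paragraph{Fibre variables}
Let $(u,v)$ be in the entropy class. On the collar $\mathcal C=\Gamma\times(0,\ell)$ we put
\[
\bu=(u^+\circ\Psi_+,\,u^-\circ\Psi_-),\qquad
\bj=\big((D\Psi_\sm)^{-1}(A_i\nabla u_i)\circ\Psi_\sm\big)_{\sm,i}.
\]
On $\Gamma$, which we identify with $\Gamma\times\{0\}$, the symbol $\bu$ denotes the trace. Let $\bj^\parallel$ and $\bj^\perp$ be the $y$- and $z$-components of $\bj$. Fix $\chi=\chi_0^2$, where $\chi_0\in C_c^\infty([0,\ell);[0,1])$ equals $1$ near $0$. We also regard $\chi$ as a function on $\Om$, equal to zero outside the collars $\Psi_\sm(\mathcal C)$. Define
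\begin{equation}\label{eq:w}
\bar\bu=\int_0^\ell\chi\,\bu\dd z,\qquad
w=Kv+\LL\bar\bu=(e,\;v+L\bar\bu),\qquad e=b\cdot v+a\cdot\bar\bu .
\end{equation}
Since $a$ and $b$ are positive, the quantities $|w|$, $e$ and $|v|+|\bar\bu|$ are comparable.

Testing \eqref{eq:sys.a} with $\chi(z)\psi(t,y)$ and using \eqref{eq:sys.b}, \eqref{eq:sys.c}, we formally obtain $\pa_tw=\divv_\Gamma J_w+S_w$, where
\begin{equation}\label{eq:Jw}
\begin{gathered}
J_w=K(B_j\nabla v_j)_j+\LL\int_0^\ell\chi\,\bj^\parallel\dd z,\qquad
S^\df=-\LL\int_0^\ell\chi'\,\bj^\perp\dd z,\\
S_w=S^\df+s_\Gamma(p)+\sum_\sm\int_0^\ell\chi\,s_\sm(u^\sm\circ\Psi_\sm)\dd z .
\end{gathered}
\end{equation}
Functions and tangential fields on $\Gamma$ are extended to $\mathcal C$ as constants in $z$. Thus \eqref{eq:sys} leads to three balance laws $\pa_tZ_k=\divv J_k+S_k$ on spaces $X_k$, with influx $R_k$ through $\Gamma$:
\begin{equation}\label{eq:table}
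\begin{array}{c|c|c|c|c|c|c}
k&X_k&X_k'&Z_k&J_k&S_k&R_k\\\hline
1&\Om&\overline\Om_\sm\setminus\Gamma&u&(A_i\nabla u_i)_i&f(u)&0\\
2&\Gamma&\Gamma&w&J_w&S_w&0\\
3&\mathcal C&\Gamma\times[0,\ell)&(\bu,w)&(\bj,J_w)&(f^+,f^-,S_w)&(-r(p),0)
\end{array}
\end{equation}
Test functions will be supported in $X_k'$. For $k=1$ the two compartments are treated separately. The diffusive parts of the sources are $S_1^\df=0$, $S_2^\df=S^\df$ and $S_3^\df=(0,S^\df)$.

\paragraph{Fibre estimates}
Given non-negative functions $\phi_\Om$ on $\Om$ and $\phi_\Gamma$ on $\Gamma$, we define their \emph{lifts} $\phi_k$ to $X_k$ by
\[
\phi_1=\phi_\Om,\qquad
\phi_2=\phi_\Gamma+\sum_\sm\int_0^\ell\phi_\Om\circ\Psi_\sm\dd z,\qquad
\phi_3=\phi_2+\sum_\sm\phi_\Om\circ\Psi_\sm .
\]
They satisfy
\begin{equation}\label{eq:lift}
\int_{X_k}\phi_k\le C\Big(\int_\Om\phi_\Om+\int_\Gamma\phi_\Gamma\Big),\qquad\int_0^\ell\phi_3\dd z\le C\phi_2 .
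\end{equation}
Let $G_k$ be the lifts of $|\nabla\sqrt u|^2+|u|$ and $|\nabla\sqrt v|^2$. They are integrable in space and time.

\begin{lemma}\label{l:fibre}
Every pair in the entropy class satisfies $Z_k\in L^1(0,T;W^{1,1}(X_k))$ and, almost everywhere,
\begin{alignat}{2}
|\nabla Z_k|^2+|J_k|^2+|S_k^\df|^2&\le C|Z_k|\,G_k&\qquad&\text{on }X_k,\label{eq:struct}\\
|\bu|^2&\le C|w|\,G_2&&\text{on }\Gamma.\label{eq:agmon}
\end{alignat}
Under \ref{C4} and \ref{C5}, we have for all $\delta,M>0$
\begin{equation}\label{eq:key}
|s_\Gamma(p)|\le\delta\big(\DD_\Gamma(p)+G_2\big)+C_{\delta,M}\qquad\text{on }\{|w|\le M\}.
\end{equation}
\end{lemma}
\begin{proof}
For $k=1$, estimate \eqref{eq:struct} follows from $\nabla u_i=2\sqrt{u_i}\nabla\sqrt{u_i}$. Since $\chi+|\chi'|\le C\chi_0$, the Cauchy--Schwarz inequality gives
\[
\int_0^\ell(\chi+|\chi'|)\big(|\nabla\bu|+|\bj|\big)\dd z\le C\int_0^\ell\chi_0|\bu|^{1/2}|\nabla\sqrt{\bu}|\dd z\le C|\bar\bu|^{1/2}G_2^{1/2}.
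\]
Together with $|\nabla v|^2\le C|v|G_2$, this proves \eqref{eq:struct} for $k=2$. The case $k=3$ follows from the first two.

For a.e.\ $(t,y)$, each function $z\mapsto\sqrt{\bu_i}(t,y,z)$ lies in $H^1(0,\ell)$, and its value at $z=0$ is the trace. Hence
\[
\bu_i(t,y,0)=-\int_0^\ell\pa_z\big(\chi_0\sqrt{\bu_i}\big)^2\dd z
\le2\,\bar\bu_i^{1/2}\,\big\|\pa_z(\chi_0\sqrt{\bu_i})\big\|_{L^2(0,\ell)}\le C|w|^{1/2}G_2^{1/2},
\]
which is \eqref{eq:agmon}. On $\{|w|\le M\}$ we thus have $|v|\le CM$ and $|\bu|^2\le CMG_2$. Now \eqref{eq:key} follows from \eqref{eq:sub.int}, applied with $\delta/(1+CM)$ in place of $\delta$.
\end{proof}

\paragraph{Truncation}
We use the logarithmic cut-off of \cite{Fis17,Hop22}. Fix $\eta\in C^\infty(\R;[0,1])$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. For $E,N\ge1$ and $Z$ in any Euclidean space, let
\[
\vt(Z)=\eta\big(N^{-1}\log(|Z|/E)\big).
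\]
Then $\vt=1$ for $|Z|\le E$, $\vt=0$ for $|Z|\ge E\exp(N)$, and $|Z||D\vt|+|Z|^2|D^2\vt|\le C/N$. For a linear map $\pi$, the function $\xi(Z)=\vt(Z)\pi Z$ agrees with $\pi$, to all orders, on $\{|Z|\le E\}$. Moreover,
\begin{equation}\label{eq:cut}
|\xi(Z)|\le C|Z|,\qquad|D\xi(Z)|\le C,\qquad|D^2\xi(Z)|\le\frac{C}{N|Z|},
\end{equation}
with $C$ independent of $E$ and $N$.

\subsection{Concept of renormalised solutions and main results}

Let $(X,X')$ be one of the pairs in \eqref{eq:table}, and let $Z\in L^1(0,T;W^{1,1}(X;\R^l))$ for all $T<T^*$. We say that $Z$ satisfies the \emph{renormalised balance law} with data $(J,S,R,Z^0)$ if the following two conditions hold. First, on each set $\{|Z|\le M\}$ the functions $|\nabla Z|^2$, $|J|^2$ and $S$ are integrable, and $R$ is integrable on the corresponding subset of $(0,T)\times\Gamma$. Second,
\begin{multline}\label{eq:ren}
-\int_X\psi(0)\,\xi(Z^0)-\int_0^{T^*}\!\!\!\int_X\pa_t\psi\,\xi(Z)
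=-\sum_{i=1}^l\int_0^{T^*}\!\!\!\int_XJ_i\cdot\nabla\big(\psi D_i\xi(Z)\big)\\
+\int_0^{T^*}\!\!\!\int_X\psi\,D\xi(Z)S+\int_0^{T^*}\!\!\!\int_\Gamma\psi\,D\xi(Z)R
\end{multline}
for all $\xi\in C_c^\infty(\R^l)$ and all Lipschitz functions $\psi$ with compact support in $[0,T^*)\times X'$. As usual, \eqref{eq:ren} implies the corresponding identity on $(0,t)$, with a terminal term, for a.e.\ $t$.

\begin{definition}[Dissipative renormalised solutions]\label{def}
Let $u_0,v_0\ge0$ and $H(u_0,v_0)<\infty$. A pair $(u,v)$ in the entropy class is a \emph{renormalised solution} of \eqref{eq:sys} on $(0,T^*)$ if $Z_1,Z_2,Z_3$ satisfy the renormalised balance laws with the data \eqref{eq:table} and with the initial values computed from $(u_0,v_0)$. It is \emph{dissipative} if, for a.e.\ $t$,
\begin{multline}\label{eq:edi}
H(u(t),v(t))+\int_0^t\sum_\sm\int_{\Om_\sm}\Big(4\sum_iA_i\nabla\sqrt{u_i}\cdot\nabla\sqrt{u_i}+\DD_\sm(u)\Big)\\
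+\int_0^t\!\!\int_\Gamma\Big(4\sum_jB_j\nabla\sqrt{v_j}\cdot\nabla\sqrt{v_j}+\DD_\Gamma(p)\Big)\le H(u_0,v_0).
\end{multline}
\end{definition}

Under \ref{C4} and \ref{C5}, the integrability conditions follow from \eqref{eq:edi} and Lemma~\ref{l:fibre}. The definition also makes sense when \ref{C5} fails. It reduces to the usual one when the rates are integrable.

\begin{lemma}[Consistency]\label{l:cons}
Let $(u,v)$ be a renormalised solution. If $f(u)$, $r(p)$ and $b\cdot g(p)$ are integrable, then $u$ is a weak solution of \eqref{eq:sys.a}, \eqref{eq:sys.b} with initial value $u_0$. If $g(p)$ is integrable as well, then $v$ is a weak solution of \eqref{eq:sys.c} with initial value $v_0$.
\end{lemma}
\begin{proof}
The subvector $Z'=(\bu,e)$ of $Z_3$ has integrable sources, and $|Z_3|\le C|Z'|$. We may therefore use $\xi=\vt(Z')\bu$, with $N=1$, in \eqref{eq:ren}. Let $E\to\infty$. By \eqref{eq:struct} and \eqref{eq:cut}, the term containing $D^2\xi$ is bounded by $C\iint_{\{|Z'|>E\}}G_3\to0$. All other terms converge by dominated convergence. The same argument applies to $Z_1$, and the partition of unity $\chi+(1-\chi)=1$ gives the first claim. If $g(p)$ is integrable, it also applies to $Z_2$. Subtracting the weak equation for $L\bar\bu$ then gives the second claim.
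\end{proof}

\begin{theorem}[Global existence]\label{thm:ex}
Assume \ref{G1}, \ref{G2} and \ref{C1}--\ref{C5}. For all non-negative $(u_0,v_0)$ with $H(u_0,v_0)<\infty$, there exists a dissipative renormalised solution of \eqref{eq:sys} on $(0,\infty)$. It can be chosen to obey all linear conservation laws: if $\tilde a^\sm\cdot f^\sm\equiv0$ and $\tilde b\cdot g\equiv\tilde a\cdot r$, then $\int_\Om\tilde a\cdot u+\int_\Gamma\tilde b\cdot v$ equals its initial value for a.e.\ $t$.
\end{theorem}

A \emph{strong solution} on $[0,T]$ is a weak solution $(U,V)$ of \eqref{eq:sys} whose components are Lipschitz continuous and strictly positive on $[0,T]\times\overline\Om_\sm$ and $[0,T]\times\Gamma$, respectively. We measure the distance to it by the ordinary relative entropy
\[
\Hr(t)=\int_\Om h(u(t)|U(t))+\int_\Gamma h(v(t)|V(t)),
\]
where $\Hr(0)$ is computed from $(u_0,v_0)$.

\begin{theorem}[Weak--strong stability and uniqueness]\label{thm:ws}
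Assume \ref{G1}, \ref{G2} and \ref{C1}--\ref{C5}, and let $(U,V)$ be a strong solution on $[0,T]$. There is $C<\infty$ such that every dissipative renormalised solution on $(0,T^*)$, $T^*>T$, satisfies
\begin{equation}\label{eq:stab}
\Hr(t)\le3\exp(Ct)\,\Hr(0)\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
In particular, the two solutions coincide if their initial data do.
\end{theorem}

The exponent $2$ in \eqref{eq:simple} and \eqref{eq:sub.int} cannot be increased in any dimension.

\begin{theorem}[Superquadratic coupling]\label{thm:sharp}
Let $d\ge2$ and $q>2$. Consider the single compartment $\Om=\omega\times(0,1)$ with $\Gamma=\overline\omega\times\{0\}$, where $\omega\subset\R^{d-1}$ is the unit ball. Let $n=1$, $f=0$ and $L=0$. Let all diffusion matrices be the identity, and let all entries of $p^\rf$, $a$ and $b$ equal $1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For the rates $r=0$, $g_1=-g_2=u^q(v_2-v_1)$ of the reaction $q\mathsf U+\mathsf V_1\rightleftharpoons q\mathsf U+\mathsf V_2$, there are positive data of finite entropy that admit no renormalised solution on any time interval.
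\item For the same rates, there are a strong solution $(U,V)$ and a sequence of smooth positive solutions whose relative entropies satisfy $\Hr^k(0)\to0$, but $\liminf_k\Hr^k(t)>0$ for every $t>0$.
\item For $m=4$, there are rates satisfying \ref{C2}, \ref{C3}, $\sum_jg_j=r$ and $|r|+|g|\le C(1+|v|)(1+u^q)$ with the following property. A smooth positive solution with constant initial data blows up at $t=1$, and it is not the restriction of a renormalised solution on any longer time interval.
\end{enumerate}
\end{theorem}

Part (b) does not depend on Definition~\ref{def}. It rules out \eqref{eq:stab} for every solution concept that includes smooth solutions. Part (c) shows that the obstruction to existence is not confined to rough data.

\begin{remark}[Scope]
The borderline case, in which $|g-Lr|$ is only $O(|\bu|^2)$, is left open. For passive interfaces, the results of \cite{HT26} need no mass balance in the bulk and allow more general junctions at $\pa\Gamma$ than \ref{G2}.
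\end{remark}

\section{Weak--strong uniqueness}\label{sec:ws}

Let $(u,v)$ and $(U,V)$ be as in Theorem~\ref{thm:ws}, and put $P=(\bU,V)$. The constants $c,C>0$ may depend on the fixed data and on $(U,V)$, but not on $(u,v)$, $E$ or $N$. Constants $C_*$ may also depend on $E$ and $N$.

\subsection{Relative entropies and coercivity estimates}

The relative entropy can be written as
\[
\Hr=H(u,v)-\int_\Om\mu(U)\cdot u-\int_\Gamma\mu(V)\cdot v+\int_\Om\sum_i(U_i-u_i^\rf)+\int_\Gamma\sum_j(V_j-v_j^\rf).
\]
To express its linear part in the variables $Z_k$, define linear maps $\pi_k$ and vector-valued test functions $\psi_k$ by
\begin{alignat*}{3}
\pi_1Z_1&=u,&\qquad\pi_2Z_2&=v+L\bar\bu,&\qquad\pi_3Z_3&=\bu,\\
\psi_1&=(1-\chi)\mu(U),&\psi_2&=\mu(V),&\psi_3&=\chi\big(\mu(\bU)-L^T\mu(V)\big).
\end{alignat*}
Each $\psi_k$ is Lipschitz, with compact spatial support in $X_k'$. The terms containing $L$ cancel in the sum
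\[
\sum_k\int_{X_k}\psi_k\cdot\pi_kZ_k=\int_\Om\mu(U)\cdot u+\int_\Gamma\mu(V)\cdot v .
\]
We replace $\pi_kZ_k$ by $\xi_k(Z_k):=\vt(Z_k)\pi_kZ_k$ and obtain the adjusted relative entropy
\[
\widetilde H=\Hr+\sum_k\int_{X_k}\psi_k\cdot\big(\pi_kZ_k-\xi_k(Z_k)\big).
\]
Let $h_k$ be the lifts of $h(u|U)$ and $h(v|V)$. Let $\iota_k$ be the lifts of the two integrands in
\[
\mathcal I=\int_\Om\big|\nabla\sqrt{u/U}\big|^2+\int_\Gamma\big|\nabla\sqrt{v/V}\big|^2 .
\]
By \eqref{eq:lift}, $\int_{X_k}h_k\le C\Hr$ and $\int_{X_k}\iota_k\le C\mathcal I$. On $\Gamma$ we also put $h_{\rm tr}=|\sqrt{\bu}-\sqrt{\bU}|^2$.

\begin{lemma}[Coercivity]\label{l:coerc}
There is $E\ge2$ such that, for all $N\ge1$,
\begin{gather}
1\le|Z_k|\le h_k\quad\text{on }\{|Z_k|>E/2\},\qquad h_{\rm tr}\ge1\quad\text{on }\Gamma\cap\{|\bu|>E/2\},\label{eq:large}\\
\tfrac12\Hr\le\widetilde H\le\tfrac32\Hr.\label{eq:equiv}
\end{gather}
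Moreover, for every $\ve>0$,
\begin{equation}\label{eq:Gtrace}
G_k\le C(\iota_k+h_k+1),\qquad\int_\Gamma h_{\rm tr}\le\ve\,\mathcal I+C_\ve\Hr .
\end{equation}
\end{lemma}
\begin{proof}
The function $|Z_k|$ is bounded by a multiple of the lift of $|u|$ and $|v|$, and $h$ is superlinear. Hence $|Z_k|\le\frac\ve2h_k+C_\ve$ for every $\ve\in(0,1]$. If $E\ge4C_\ve$, then $|Z_k|\le\ve h_k$ on $\{|Z_k|>E/2\}$, and so
\[
|\widetilde H-\Hr|\le C\sum_k\int_{\{|Z_k|>E\}}|Z_k|\le C\ve\Hr .
\]
Taking $\ve$ small and then $E$ large gives \eqref{eq:large} and \eqref{eq:equiv}.

The first bound in \eqref{eq:Gtrace} follows by differentiating $\sqrt{u_i}=\sqrt{U_i}\sqrt{u_i/U_i}$, and likewise for $v$. For the second, apply the trace inequality $\|\phi\|_{L^2(\Gamma)}^2\le\ve\|\nabla\phi\|_{L^2(\Om_\sm)}^2+C_\ve\|\phi\|^2_{L^2(\Om_\sm)}$ to $\phi=\sqrt{u_i/U_i}-1$, and use $|\sqrt u-\sqrt U|^2\le h(u|U)$.
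\end{proof}

From now on $E$ is fixed as in Lemma~\ref{l:coerc}, and $M=E\exp(N)$.

\subsection{Stability estimate}

The source $S_w$ occurs in both the second and the third balance law. Its total coefficient is
\[
\Lambda(t,y)=D\xi_2(w)^T\psi_2+\int_0^\ell D_w\xi_3(Z_3)^T\psi_3\dd z\in\R^{1+m}.
\]
Without truncation it would equal $\Lambda^0=(0,\mu(V))$. By \eqref{eq:cut},
\[
|\Lambda-\Lambda^0|\le C\one_{\{|w|>E\}}+C\int_0^\ell\one_{\{|Z_3|>E\}}\dd z .
\]
Using \eqref{eq:large}, \eqref{eq:lift} and $|Z_3|\ge|w|$, we conclude that
\begin{equation}\label{eq:Lambda}
|\Lambda|\le C\one_{\{|w|\le M\}},\qquad|\Lambda-\Lambda^0|\le Ch_2 .
\end{equation}

\begin{lemma}[Evolution of the adjusted relative entropy]\label{l:evol}
For a.e.\ $t\in(0,T)$,
\[
\widetilde H(t)-\widetilde H(0)\le\int_0^t\Big(-c\,\mathcal I+\sum_k\int_{X_k}\rho_k+\int_\Om\rho_{\rm bulk}+\int_\Gamma\rho_{\rm int}\Big),
\]
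where
\begin{align*}
\rho_k={}&-\pa_t\psi_k\cdot(\xi_k-\pi_kZ_k)+\nabla\psi_k:(D\xi_k-\pi_k)J_k\\
&+\psi_k\cdot D^2\xi_k[\nabla Z_k,J_k]-\psi_k\cdot(D\xi_k-\pi_k)S_k^\df,\\
\rho_{\rm bulk}={}&-\DD_\sm(u)-f(U)\cdot(u/U-1)-\psi_1\cdot D\xi_1f(u)\\
&-\psi_3\cdot D_{u^\sm}\xi_3\,f(u)-\chi\,\Lambda\cdot s_\sm(u)\qquad\text{in }\Om_\sm,\\
\rho_{\rm int}={}&-\DD_\Gamma(p)-F(P)\cdot(p/P-1)+\psi_3\cdot D_{\bu}\xi_3\,r(p)-\Lambda\cdot s_\Gamma(p).
\end{align*}
Here $\xi_k$ and its derivatives are evaluated at $Z_k$, and $D^2\xi[\nabla Z,J]=\sum_{i,j}D_{ij}\xi\,\nabla Z_j\cdot J_i$. The last two terms of $\rho_{\rm bulk}$ are transported to $\Om_\sm$ by $\Psi_\sm$ and extended by zero.
\end{lemma}
\begin{proof}
We use \eqref{eq:edi} for $H(u,v)$, and \eqref{eq:ren}, componentwise, for $\int_{X_k}\psi_k\cdot\xi_k(Z_k)$. By Fubini's theorem, the reaction terms in \eqref{eq:ren} give the last three terms of $\rho_{\rm bulk}$ and the last two terms of $\rho_{\rm int}$. Each of these is integrable, by \eqref{eq:sub.bulk}, \eqref{eq:key} and \eqref{eq:Lambda}.

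Since $Z_k$, $J_k$ and $S_k^\df$ are integrable, the remaining contribution of \eqref{eq:ren} can be split into $\sum_k\int_{X_k}\rho_k$ and
\[
-\sum_k\int_{X_k}\big(\pa_t\psi_k\cdot\pi_kZ_k-\nabla\psi_k:\pi_kJ_k+\psi_k\cdot\pi_kS_k^\df\big).
\]
By \eqref{eq:w} and \eqref{eq:Jw}, the terms containing $L$ for $k=2$ and $k=3$ cancel. This expression therefore equals
\begin{equation}\label{eq:lin}
\sum_i\int_\Om\Big(-\frac{u_i}{U_i}\pa_tU_i+\frac{\nabla U_i}{U_i}\cdot A_i\nabla u_i\Big)
+\sum_j\int_\Gamma\Big(-\frac{v_j}{V_j}\pa_tV_j+\frac{\nabla V_j}{V_j}\cdot B_j\nabla v_j\Big).
\end{equation}
To this we add the time derivative of $\int_\Om\sum_iU_i+\int_\Gamma\sum_jV_j$.

As $(U,V)$ is Lipschitz, its weak formulation extends to test functions in $L^1(0,T;W^{1,1})$. Testing with $u_i/U_i-1$ and $v_j/V_j-1$ gives, after integration in time,
\begin{multline*}
-\int_\Om\pa_tU\cdot\Big(\frac uU-1\Big)-\int_\Gamma\pa_tV\cdot\Big(\frac vV-1\Big)
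=\sum_i\int_\Om A_i\nabla U_i\cdot\nabla\frac{u_i}{U_i}+\sum_j\int_\Gamma B_j\nabla V_j\cdot\nabla\frac{v_j}{V_j}\\
-\int_\Om f(U)\cdot\Big(\frac uU-1\Big)-\int_\Gamma F(P)\cdot\Big(\frac pP-1\Big).
\end{multline*}
The gradient terms from this identity, from \eqref{eq:lin} and from \eqref{eq:edi} combine according to
\[
-4A_i\nabla\sqrt{u_i}\cdot\nabla\sqrt{u_i}+\frac{\nabla U_i}{U_i}\cdot A_i\nabla u_i+A_i\nabla U_i\cdot\nabla\frac{u_i}{U_i}
=-4U_i\,A_i\nabla\sqrt{\frac{u_i}{U_i}}\cdot\nabla\sqrt{\frac{u_i}{U_i}},
\]
and likewise on $\Gamma$. By \ref{C1}, their total integral is at most $-c\,\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
\emph{Step 1: Truncation errors.}
The function $\rho_k$ vanishes on $\{|Z_k|\le E\}$. On the complement, \eqref{eq:struct}, \eqref{eq:cut}, \eqref{eq:large} and \eqref{eq:Gtrace} give
\[
|\rho_k|\le C\Big(|Z_k|+\sqrt{|Z_k|G_k}+\frac{G_k}N\Big)\le\frac CNG_k+CN|Z_k|\le\frac CN\iota_k+CNh_k .
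\]
We fix $N$ so large that, with $c$ from Lemma~\ref{l:evol},
\begin{equation}\label{eq:step1}
\sum_k\int_{X_k}\rho_k\le\frac c2\,\mathcal I+C_*\Hr .
\end{equation}

\emph{Step 2: Bounded densities.}
For $|p|\le CE$ we claim that
\begin{equation}\label{eq:good}
-\DD_\Gamma(p)-F(P)\cdot(p/P-1)-F(p)\cdot\mu(P)\le C_*|\sqrt p-\sqrt P|^2 .
\end{equation}
If $p_i\ge P_i/2$ for all $i$, the left-hand side equals
\[
F(p)\cdot\big(\log(p/P)-p/P+1\big)+\big(F(p)-F(P)\big)\cdot(p/P-1).
\]
By \ref{C2}, this is at most $C_*|p-P|^2\le C_*|\sqrt p-\sqrt P|^2$. Otherwise $|\sqrt p-\sqrt P|$ is bounded below, while the left-hand side is bounded above because $\DD_\Gamma\ge0$. This proves \eqref{eq:good}. The same estimate holds for $(\DD_\sm,f^\sm,u,U)$.

\emph{Step 3: Bulk terms.}
On $\Om$ define $(\hat Z,\hat h)=(Z_3,h_3)\circ\Psi_\sm^{-1}$ in the collars, and $(\hat Z,\hat h)=(Z_1,h_1)$ elsewhere. Then $\int_\Om\hat h\le C\Hr$.

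Where $|\hat Z|\le E$, we have $D\xi_1=\pi_1$ and, in the collars, $D\xi_3=\pi_3$. Since $\Lambda^0\cdot s_\sm=\mu(V)\cdot L^\sm f^\sm$, we find there
\[
\rho_{\rm bulk}=-\DD_\sm(u)-f(U)\cdot(u/U-1)-f(u)\cdot\mu(U)-\chi(\Lambda-\Lambda^0)\cdot s_\sm(u)\le C_*\hat h,
\]
by Step~2 and \eqref{eq:Lambda}.

Where $|\hat Z|>E$, the terms containing $D\xi_1$ and $D\xi_3$ are bounded by $C_*$, because they vanish for $|u|>M$. By \eqref{eq:Lambda}, \eqref{eq:sub.bulk} with small $\delta$, and \eqref{eq:large},
\[
\rho_{\rm bulk}\le-\DD_\sm(u)+C|s_\sm(u)|+C_*(1+|u|)\le C_*(1+|u|)\le C_*\hat h .
\]
Hence $\int_\Om\rho_{\rm bulk}\le C_*\Hr$.

\emph{Step 4: Interface terms.}
At points of $\Gamma$ where $|Z_3|\le E$, we have $|p|\le CE$ and
\[
\psi_3\cdot D_{\bu}\xi_3\,r-\Lambda^0\cdot s_\Gamma=\big(\mu(\bU)-L^T\mu(V)\big)\cdot r-\mu(V)\cdot(g-Lr)=-F(p)\cdot\mu(P).
\]
Thus $\rho_{\rm int}\le C_*(h_{\rm tr}+h_2)$ there, by \eqref{eq:good} and \eqref{eq:Lambda}.

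At points of $\Gamma$ where $|Z_3|>E$, we have $|\bu|>E/2$ or $|w|>E/2$. Therefore $1+|p|\le C(h_{\rm tr}+h_2)$ by \eqref{eq:large}. The term $\psi_3\cdot D_{\bu}\xi_3\,r(p)$ is bounded by $C_*$, since it vanishes unless $|p|\le CM$. In the term $\Lambda\cdot s_\Gamma(p)$ the trace $\bu$ is not truncated, and here we use the fibre estimate \eqref{eq:key}. Together with \eqref{eq:Lambda} and \eqref{eq:Gtrace}, it gives for every $\delta\in(0,1)$
\begin{align*}
\rho_{\rm int}&\le-\DD_\Gamma(p)+C|s_\Gamma(p)|\one_{\{|w|\le M\}}+C_*(1+|p|)\\
&\le\delta G_2+C_{*,\delta}(1+|p|)\le C\delta\,\iota_2+C_{*,\delta}(h_{\rm tr}+h_2).
\end{align*}
We choose first $\delta$ small, and then $\ve$ in \eqref{eq:Gtrace} small. This yields $\int_\Gamma\rho_{\rm int}\le\frac c2\mathcal I+C_*\Hr$.

\emph{Step 5: Conclusion.}
We insert \eqref{eq:step1} and the results of Steps 3 and 4 into Lemma~\ref{l:evol}. By \eqref{eq:equiv},
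\[
\Hr(t)\le3\Hr(0)+C_*\int_0^t\Hr\qquad\text{for a.e.\ }t\in(0,T).
\]
Since $\Hr\in L^\infty(0,T)$, Gronwall's lemma gives \eqref{eq:stab}.
\end{proof}

\section{Existence of dissipative renormalised solutions}\label{sec:ex}

We use the following weak chain rule. In it, $X$ is any of the spaces in \eqref{eq:table}.

\begin{lemma}[{\cite[Lemma 4]{Fis15}, \cite[Lemma 4.5]{HT26}}]\label{l:chain}
Let $Y$ be bounded and in $L^2(0,T;H^1(X;\R^l))$ for all $T$. Let $Y^0\in L^\infty$, $J\in L^2$ and $S,R\in L^1$, and let $\mathfrak m$ be an $\R^l$-valued Radon measure on $[0,\infty)\times\overline X$. Suppose that, for all test functions $\psi$ and all $i$,
\[
-\int_X\psi(0)Y_i^0-\iint\pa_t\psi\,Y_i=\iint(\psi S_i-J_i\cdot\nabla\psi)+\int_0^\infty\!\!\int_\Gamma\psi R_i+\int\psi\dd\mathfrak m_i .
\]
Let $\Xi\in C_c^\infty(\R^l)$, and let $\psi$ be a test function supported in $\{t<T\}$. Then the two sides of \eqref{eq:ren}, written for $\Xi$ and $Y$, differ by at most $C_\psi\|D\Xi\|_\infty\,|\mathfrak m|([0,T]\times\overline X)$.
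\end{lemma}

The cited statements concern Euclidean Lipschitz domains, and the version in \cite{HT26} is local. The cases $X=\Gamma$ and $X=\mathcal C$ reduce to it by a partition of unity. In a chart with volume density $\varrho\in C^2$, one absorbs $\varrho$ into the test function, which adds the integrable term $J\cdot\nabla\log\varrho$ to $S$. Lipschitz test functions are reached by approximation.

\subsection{Approximating systems and a priori estimates}

Let $\lambda(s)=\min\{1,(2-s)_+\}$. For $\ve\in(0,1]$ we consider \eqref{eq:sys} with the rates
\[
f^{\sm,\ve}(u)=\lambda(\ve|u|)f^\sm(u),\qquad F^\ve(p)=\lambda(\ve|p|)F(p),
\]
and with initial data $u_0^\ve=\min\{u_0,1/\ve\}$, $v_0^\ve=\min\{v_0,1/\ve\}$. The functions $\DD_\sm^\ve$, $\DD_\Gamma^\ve$, $s_\sm^\ve$ and $s_\Gamma^\ve$ carry the same factors $\lambda\in[0,1]$. Hence \eqref{eq:sub.bulk} and \eqref{eq:key} hold for them with constants independent of $\ve$.

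\begin{lemma}\label{l:approx}
The approximate system has a global, bounded, non-negative weak solution $(u^\ve,v^\ve)$. It is a dissipative renormalised solution of that system.
\end{lemma}
\begin{proof}
Evaluate the rates at the positive parts of their arguments. They are then bounded and globally Lipschitz. Linear variational theory, the trace inequality and the contraction principle give a global weak solution in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$. Testing with the negative parts of the components and using \ref{C2} shows that it is non-negative. The rates vanish wherever one of their arguments exceeds $2/\ve$. Testing with $(u_i^\ve-2/\ve)_+$ and $(v_j^\ve-2/\ve)_+$ therefore shows that all components are at most $2/\ve$.

Next test with $\mu(u^\ve+\kappa)$ and $\mu(v^\ve+\kappa)$, where $\kappa>0$ is added to every component. By \ref{C2}, uniformly for bounded $p$,
\[
-F(p)\cdot\mu(p+\kappa)=\DD_\Gamma(p+\kappa)+O(\kappa|\log\kappa|)\qquad\text{as }\kappa\downarrow0,
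\]
and similarly in the bulk. Lower semicontinuity and Fatou's lemma give \eqref{eq:edi} for the approximate system.

Finally, the computation leading to \eqref{eq:Jw} is valid for weak solutions. So the three balance laws hold weakly, and Lemma~\ref{l:chain} with $\mathfrak m=0$ gives \eqref{eq:ren}.
\end{proof}

By dominated convergence, $H(u_0^\ve,v_0^\ve)\to H(u_0,v_0)$. Thus \eqref{eq:edi} yields, uniformly in $\ve$ and for every $T$,
\begin{equation}\label{eq:apriori}
u^\ve,\ v^\ve\ \text{ bounded in }L^\infty(0,T;L\log L),\qquad
G_k^\ve,\ \DD_\sm^\ve(u^\ve),\ \DD_\Gamma^\ve(p^\ve)\ \text{ bounded in }L^1 .
\end{equation}

\subsection{Renormalised formulation}

The next lemma is an abstract version of the limit procedure in \cite{Fis15}. It requires no constitutive relation between $J$ and $Z$, which is why it applies to the fibre variables.

\begin{lemma}[Compactness and closedness]\label{l:closed}
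Let $Z^\ve$ satisfy renormalised balance laws on $(0,\infty)\times X$ with data $(J^\ve,S^\ve,R^\ve,Z^{0,\ve})$. Suppose that $|\nabla Z^\ve|^2+|J^\ve|^2\le|Z^\ve|G^\ve$, and that for every $M$ the sequences
\[
Z^\ve,\quad G^\ve,\quad\one_{\{|Z^\ve|\le M\}}S^\ve,\quad\one_{\{|Z^\ve|\le M\}}R^\ve
\]
are bounded in $L^1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item A subsequence of $Z^\ve$ converges almost everywhere.
\item Suppose in addition that $Z^\ve\to Z$ and $Z^{0,\ve}\to Z^0$ a.e., and that, weakly in $L^1$,
\[
J^\ve\rightharpoonup J,\qquad\phi(Z^\ve)S^\ve\rightharpoonup\phi(Z)S,\qquad\phi(Z^\ve)R^\ve\rightharpoonup\phi(Z)R\qquad\text{for all }\phi\in C_c(\R^l).
\]
Suppose also that $Z\in L^1(0,T;W^{1,1}(X))$ and $|\nabla Z|^2+|J|^2\le|Z|G$ for some $G\in L^1$. Then $Z$ satisfies the renormalised balance law with data $(J,S,R,Z^0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal T(Z)=(\vt(Z)Z,\vt(Z))\in\R^{l+1}$. Since $E\ge1$, we have $|Z||D^2\mathcal T(Z)|\le C/N$. By \eqref{eq:ren}, the function $Y^\ve=\mathcal T(Z^\ve)$ satisfies the linear balance law of Lemma~\ref{l:chain}. Its flux is $D\mathcal T(Z^\ve)J^\ve$, its sources are $D\mathcal T(Z^\ve)S^\ve$ and $D\mathcal T(Z^\ve)R^\ve$, and the measure has the density
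\[
\mathfrak m^\ve=-D^2\mathcal T(Z^\ve)[\nabla Z^\ve,J^\ve],\qquad|\mathfrak m^\ve|\le CG^\ve/N .
\]

(i) Take $N=1$ and $E\in\mathbb N$. Then $Y^\ve$ is bounded in $L^2(0,T;H^1(X))$, and $\pa_tY^\ve$ is bounded in $L^1(0,T;W_0^{1,d+1}(X)^*)$. By the Aubin--Lions lemma \cite[Corollary 4]{Sim87} and a diagonal argument, $\vt(Z^\ve)Z^\ve$ converges in $L^2$ along one subsequence, for all $E$ and $T$. It agrees with $Z^\ve$ outside a subset of $(0,T)\times X$ of measure at most $C_T/E$. Hence this subsequence of $Z^\ve$ is Cauchy in measure, and (i) follows.

(ii) Let $\xi\in C_c^\infty(\R^l)$, and fix $E$ with $\operatorname{supp}\xi\subset\{|Z|<E\}$. For fixed $N$, let $\ve\to0$ in the balance law for $Y^\ve$. The factor $D\mathcal T(Z^\ve)$ converges boundedly a.e., so the fluxes converge weakly in $L^1$. Along a subsequence, $\mathfrak m^\ve$ converges weakly-$*$. Thus $Y=\mathcal T(Z)$ satisfies the hypotheses of Lemma~\ref{l:chain}, with flux $D\mathcal T(Z)J$, sources $D\mathcal T(Z)S$ and $D\mathcal T(Z)R$, and a measure with $|\mathfrak m|([0,T]\times\overline X)\le C_T/N$.

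Choose $\zeta\in C_c^\infty((0,2))$ with $\zeta(1)=1$. Put $\Xi(Y',s)=\zeta(s)\xi(Y'/s)$ for $s>0$, and $\Xi=0$ otherwise. Then $\Xi\in C_c^\infty(\R^{l+1})$ does not depend on $N$. Moreover $\Xi\circ\mathcal T=\xi$, because $\vt=1$ on the support of $\xi$. Apply Lemma~\ref{l:chain} to this $\Xi$. All terms other than the flux term become the corresponding terms of \eqref{eq:ren} for $\xi$ and $Z$. For the flux term, the product rule gives
\[
\sum_j\big(D\mathcal T(Z)J\big)_j\cdot\nabla\big(\psi D_j\Xi(Y)\big)
=\sum_iJ_i\cdot\nabla\big(\psi D_i\xi(Z)\big)-\psi\,D\Xi(Y)\,D^2\mathcal T(Z)[\nabla Z,J].
\]
The last term is bounded by $CG/N$. So \eqref{eq:ren} holds up to an error $C/N$, with $C$ independent of $N$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We pass to subsequences without relabelling.

\emph{Step 1: Equi-integrability of the sources.}
The functions $u^\ve$ are equi-integrable by \eqref{eq:apriori}. By \eqref{eq:sub.bulk}, so are the functions $s_\sm^\ve(u^\ve)$. For a measurable set $Q\subset(0,T)\times\Gamma$ and any $\delta>0$, estimates \eqref{eq:key} and \eqref{eq:apriori} give
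\[
\int_Q\one_{\{|w^\ve|\le M\}}|s_\Gamma^\ve(p^\ve)|\le C_T\,\delta+C_{\delta,M}|Q| .
\]
Hence $\one_{\{|w^\ve|\le M\}}s_\Gamma^\ve(p^\ve)$ is equi-integrable too. The rates $f^\ve$ in $S_1^\ve$ and $S_3^\ve$, and the rate $r^\ve$ in $R_3^\ve$, are uniformly bounded where the corresponding $|Z_k^\ve|$ is at most $M$. Together with \eqref{eq:struct}, this verifies the standing assumptions of Lemma~\ref{l:closed} for $k=1,2,3$.

\emph{Step 2: Convergence.}
By Lemma~\ref{l:closed}(i) and Vitali's theorem, $u^\ve\to u$ a.e.\ and in $L^1$. It follows that $\bar\bu^\ve\to\bar\bu$ in $L^1$ and a.e. Lemma~\ref{l:closed}(i) also shows that $w^\ve$ converges a.e. By \eqref{eq:w} and \eqref{eq:apriori}, $v^\ve\to v$ a.e.\ and in $L^1$. Hence $Z_k^\ve\to Z_k$ a.e., where $Z_k$ is built from $(u,v)$. The initial values converge a.e.\ as well.

The square roots $\sqrt{u^\ve}$ and $\sqrt{v^\ve}$ converge strongly in $L^2$ and weakly in $L^2(0,T;H^1)$. By the trace inequality used in Lemma~\ref{l:coerc}, the traces of $\sqrt{u^\ve}$ converge in $L^2((0,T)\times\Gamma)$. Thus $p^\ve\to p$ a.e.\ on $(0,\infty)\times\Gamma$. At almost every point, the factors $\lambda$ equal $1$ for small $\ve$. Fatou's lemma and lower semicontinuity now give \eqref{eq:edi}. In particular, $(u,v)$ lies in the entropy class, and Lemma~\ref{l:fibre} applies to it.

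\emph{Step 3: The balance laws.}
Writing $\nabla u_i^\ve=2\sqrt{u_i^\ve}\nabla\sqrt{u_i^\ve}$, and likewise for $v^\ve$, we see that the gradients converge weakly in $L^1$. By linearity, so do $J_k^\ve$ and $S^{\df,\ve}$. For $\phi\in C_c$, the factor $\phi(Z_k^\ve)$ converges boundedly a.e., so its product with $S^{\df,\ve}$ converges weakly in $L^1$. Its products with the reaction terms in $S_k^\ve$ and $R_k^\ve$ converge strongly in $L^1$, by Step~1 and Vitali's theorem. Lemma~\ref{l:closed}(ii) yields the three renormalised balance laws.

Finally, each linear conservation law holds for $(u^\ve,v^\ve)$, because $r$ and $g$ are multiplied by the same factor. It passes to the limit by convergence in $L^1$.
\end{proof}

\section{Superquadratic coupling}\label{sec:sharp}

We work in the setting of Theorem~\ref{thm:sharp}, where $w=(e,v)$. The Neumann heat kernel of $(0,1)$, with one argument at $0$, is
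\[
\mathsf k(t,z)=(\pi t)^{-1/2}\sum_{j\in\mathbb Z}\exp\big(-(z+2j)^2/4t\big).
\]
It satisfies
\begin{equation}\label{eq:kernel}
ct^{-1/2}\le\mathsf k(t,z)\le Ct^{-1/2}\qquad\text{for }0<t\le2,\quad0\le z\le\min\{1,\sqrt t\}.
\end{equation}
Weak solutions in $L^1(0,T;W^{1,1}(\Om))$ of the heat equation with given integrable data and boundary flux are unique. This follows by testing with the Neumann eigenfunctions of the cylinder.

Both non-existence results rest on the following observation: a non-integrable rate factor forces instantaneous equilibration.

\begin{lemma}\label{l:jump}
Let $(u,v)$ be a renormalised solution on $(0,T^*)$, and let $0\le t_0<t_1<T^*$. Suppose that
\[
|g_1(p)|\ge\frac{c\,|v_1-v_2|}{t-t_0}\qquad\text{a.e.\ on }(t_0,t_1)\times\Gamma .
\]
For any $E,N$, let $I(t)=\int_\Gamma\vt(w)(v_1-v_2)\dd y$. Then $I$ has a continuous representative on $[0,T^*)$, its value at $0$ is given by the initial data, and $I(t_0)=0$.
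\end{lemma}
\begin{proof}
The first two assertions follow from \eqref{eq:ren} for $Z_2$, with $\psi=\psi(t)$. Since $S^\df$ is integrable, Definition~\ref{def} implies that $\vt(w)g_1(p)$ is integrable. Hence $\int_{t_0}^{t_1}|I(t)|(t-t_0)^{-1}\dd t<\infty$, which forces $I(t_0)=0$.
\end{proof}

\subsection{Non-existence and instability}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take $u_0=z^{-2/q}$ and $v_0=(2,1)$. The entropy is finite because $q>2$. Suppose that a renormalised solution exists. By Lemma~\ref{l:cons}, $u$ solves the heat equation with homogeneous Neumann conditions. For $t\le1$, its trace therefore satisfies
\[
u|_\Gamma\ge\int_0^{\sqrt t}\mathsf k(t,z)z^{-2/q}\dd z\ge ct^{-1/q}.
\]
Lemma~\ref{l:jump} gives $I(0)=0$. But the initial value of $w$ is bounded, so $I(0)=|\Gamma|$ for large $E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
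Let $U=1$ and $V_{1,2}=\frac12(3\pm\exp(-2t))$. Fix $\alpha\in(2/q,1)$. For $k\ge3$, choose a smooth non-increasing function $u_0^k(z)$ that equals $k^\alpha$ for $z\le1/k$ and $1$ for $z\ge2/k$. Let $v_0^k=(2,1)$. Then $\Hr^k(0)\le Ck^{\alpha-1}\log k\to0$.

Let $u^k(t,z)$ be the Neumann heat flow of $u_0^k$, and define $v^k(t)$ by
\[
v_1^k+v_2^k=3,\qquad v_1^k-v_2^k=\exp\Big(-2\int_0^tu^k(s,0)^q\dd s\Big).
\]
This is a smooth positive solution. By \eqref{eq:kernel}, $u^k(s,0)\ge ck^\alpha$ for $s\le k^{-2}$. For $t\ge k^{-2}$ the integral is thus at least $ck^{\alpha q-2}\to\infty$. Hence $v^k(t)\to(\frac32,\frac32)\ne V(t)$ for every $t>0$.
\end{proof}

\subsection{Blow-up without continuation}

As in the examples of Pierre and Schmitt \cite{PS00}, we prescribe a solution first and fit the rates to it. The conversion of a surface species $\mathsf V_3$ into $\mathsf V_4$ supplies the free energy needed to pump mass into a thin boundary layer. At time $1$ this layer reproduces the singularity of part (a).

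\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
\emph{Step 1: The solution.}
Let $\gamma=1/q$ and $0<\beta<\min\{\gamma,\frac12-\gamma\}$. Choose a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[\frac34,\infty)$. For $0<\kappa\le\beta$ and $\tau>0$ put
\[
\Phi(\tau)=\kappa\,\zeta(\tau)\tau^{-1/2-\gamma},\qquad W(\tau)=\beta\tau^{\beta-1}.
\]
Then $0\le\Phi\le W$. Let $U(t,z)$ solve the heat equation on $(0,1)$ with $U(0,\cdot)=1$, influx $\Phi(1-t)$ at $z=0$, and no flux at $z=1$. It is smooth and positive for $0\le t<1$, and
\[
U(t,0)=1+\int_0^t\mathsf k(s,0)\,\Phi(1-t+s)\dd s .
\]
We claim that
\begin{equation}\label{eq:rate}
c_0\le(1-t)^\gamma U(t,0)\le C_0\qquad\text{for }0\le t<1,
\end{equation}
where $c_0>0$, and $C_0\ge1$ is independent of $\kappa$. The upper bound follows from \eqref{eq:kernel} and $\int_0^\infty s^{-1/2}(\tau+s)^{-1/2-\gamma}\dd s=C\tau^{-\gamma}$. For the lower bound, use $U\ge1$ if $t\le\frac34$, and integrate only over $0<s<1-t$ otherwise.

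Since $\frac12-\gamma-\beta>0$, we can fix $\kappa$ so small that
\begin{equation}\label{eq:fuel}
\Phi(\tau)\log(2C_0\tau^{-\gamma})\le W(\tau)\qquad\text{for all }\tau>0 .
\end{equation}
Finally set
\[
V_1=2,\qquad V_2=1,\qquad V_3=9+(1-t)^\beta,\qquad V_4=1+\int_{1-t}^1(W-\Phi)\dd\tau\in[1,2].
\]

\emph{Step 2: The rates.}
Choose smooth functions $\eta_1,\eta_2$ with values in $[0,1]$ as follows. The function $\eta_1$ has compact support in $(0,2C_0)$ and equals $1$ on $[c_0,C_0]$. The function $\eta_2$ equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Define functions of $(u,v)$ by
\[
\tau=(v_3-9)_+^{1/\beta},\qquad\Theta=\eta_1(u\tau^\gamma)\,\eta_2(v_4),
\]
and let
\begin{gather*}
r=-\Theta\,\Phi(\tau),\qquad g_3=-\Theta\,W(\tau),\qquad g_4=\Theta\,\big(W(\tau)-\Phi(\tau)\big),\\
g_1=-g_2=u^q\,(1-u\tau^\gamma/c_0)_+\,(v_2-v_1),
\end{gather*}
with $r=g_3=g_4=0$ where $\tau=0$.

The function $\tau^\gamma$ is locally Lipschitz in $v_3$, because $\gamma>\beta$. On the support of $\Theta$ we have $\tau^{-1}\le Cu^q$. Hence the rates are locally Lipschitz, and $W\le1+\tau^{-1}$ gives the asserted growth bound. Quasi-positivity and $\sum_jg_j=r$ are immediate.

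The contribution of $g_1$ and $g_2$ to $\DD_\Gamma$ is non-negative. Where $\Theta\ne0$ we have $v_3\ge9$, $v_4\le3$ and $u\le2C_0\tau^{-\gamma}$. Thus, by \eqref{eq:fuel},
\[
\DD_\Gamma\ge\Theta\big(W\log v_3-(W-\Phi)\log v_4-\Phi\log u\big)\ge\Theta\,W\,(\log9-\log3-1)\ge0 .
\]

Along $(U,V)$ we have $\tau=1-t$. By \eqref{eq:rate}, $\Theta=1$ and $g_1=g_2=0$ there. So $(U,V)$ solves \eqref{eq:sys} for $t<1$, with constant initial data, and $U(t,0)\to\infty$ as $t\uparrow1$.

\emph{Step 3: The pump stays off after time $1$.}
Suppose that a renormalised solution $(u,v)$ on $(0,T^*)$, $T^*>1$, agrees with $(U,V)$ for $t<1$. Let $\varphi$ be smooth, convex and non-decreasing, with zero set $(-\infty,9]$ and with $\varphi''$ compactly supported. Use $\xi=\vt(e)\varphi(v_3)$, with $N=1$, and $\psi=\psi(t)$ in the balance law for $w$. This is admissible because $|w|\le Ce$.

The terms $-\vt\varphi''|\nabla v_3|^2$ and $\vt\varphi'g_3$ are non-positive. Every other term on the right-hand side contains a derivative of $\vt$. Mass is conserved, so the source of $e$ is just the first component of $S^\df$. By \eqref{eq:struct} and $\varphi(v_3)\le Ce$, these terms are bounded by $C(G_2+e)\one_{\{e>E\}}$. Letting $E\to\infty$, we obtain
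\[
\int_\Gamma\varphi(v_3(t))\le\int_\Gamma\varphi(V_3(s))\qquad\text{for a.e.\ }s<1<t .
\]
The right-hand side tends to zero as $s\uparrow1$. Hence $v_3\le9$, that is, $\tau=0$, for $t>1$.

\emph{Step 4: Contradiction.}
By Step~3, $r(p)=-\Phi(1-t)\one_{\{t<1\}}$. This function is integrable, since $\gamma<\frac12$. By Lemma~\ref{l:cons}, $u$ solves the heat equation with this boundary flux. For $1<t<\min\{\frac32,T^*\}$ it follows that
\[
u|_\Gamma\ge\int_0^{t-1}\mathsf k(t-1+s,0)\,\Phi(s)\dd s\ge c\,(t-1)^{-\gamma}.
\]
As $\tau=0$ and $q\gamma=1$, we get $|g_1(p)|=u^q|v_1-v_2|\ge c|v_1-v_2|/(t-1)$. Lemma~\ref{l:jump} gives $I(1)=0$. On the other hand, $V$ and $\int_0^1U\dd z$ are bounded for $t<1$, and hence so is $w$. For large $E$ we thus have $I(t)=|\Gamma|$ for all $t<1$. This contradicts the continuity of $I$.
\end{proof}

\appendix
\section{Appendix: Complex balanced networks}\label{app}

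\begin{proof}[Proof of Proposition~\ref{prop:networks}]
Hypothesis \ref{C2} is clear from \eqref{eq:ma}. For each of the three networks, complex balance gives $\sum_{\alpha\to\alpha'}\kappa_{\alpha\alpha'}(x_{\alpha'}-x_\alpha)=0$. For positive arguments, its dissipation therefore has the familiar form
\[
\DD=\sum_{\alpha\to\alpha'}\kappa_{\alpha\alpha'}\,h(x_\alpha|x_{\alpha'})\ge0,
\]
which is \ref{C3}. Complex balance also implies that every linkage class is strongly connected.

Let $(a,b)$ be a positive vector orthogonal to $\mathcal S$. Since $\mathcal S\cap(\{0\}\times\R^m)=\{0\}$, the space $\mathcal S$ is a graph over a subspace of $\R^{2n}$. So there is a matrix $L$ with $\gamma^v+L\gamma^u=0$ for all $(\gamma^u,\gamma^v)\in\mathcal S$. Each of the functions $s_\pm$ and $s_\Gamma$ equals
\[
\sum_{\alpha\to\alpha'}\kappa_{\alpha\alpha'}\,x_\alpha\big(K(\alpha'-\alpha)^v+\LL(\alpha'-\alpha)^u\big),
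\]
where the sum runs over the corresponding network. By the choice of $a$, $b$ and $L$, the heavy classes do not contribute. It remains to show that $x_\alpha$ is subcritical whenever the class of $\alpha$ is not heavy.

Such a class contains a complex with at most one bulk molecule. Its monomial is bounded by $C(1+|u|)$ in the bulk, and by $C_M(1+|\bu|)$ on $\Gamma$ when $|v|\le M$. It is therefore subcritical. Next, for all $x,x',\delta>0$,
\[
x\le\delta\,h(x|x')+\exp(1+1/\delta)\,x',
\]
because $h(x|x')\ge x/\delta$ when $x\ge\exp(1+1/\delta)x'$. Consequently, if $\alpha\to\alpha'$ is a reaction and $x_{\alpha'}$ is subcritical, then so is $x_\alpha$. By strong connectivity, all monomials of the class are subcritical. This proves \ref{C4} and \ref{C5}.
\end{proof}

\end{document}
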